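\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}
\title{Critical eight-fermion coupling in a space-time with non-trivial topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model with four- and eight-fermion interactions is solved at large $N$ in $M^{D-1}\otimes S^1$, $2<D<4$, with a $U(1)$-valued boundary condition. It is proved that modulated condensates are never favored. The phase boundary coincides with that of the four-fermion model if and only if the eight-fermion coupling does not exceed a finite critical value. This value and the first order boundary beyond it are determined exactly. The results cover the periodic and the anti-periodic boundary conditions for all signs of the couplings, and all other boundary conditions except for one interval in one sector of the couplings.
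\end{abstract}

\section{Introduction}

The vacuum of the early universe need not have had the symmetry of the present one. If fermions interact strongly, they condense in pairs with anti-fermions and the chiral symmetry is lost. Whether this happens depends on the temperature and on the size and the topology of the space-time. The position of the phase boundary therefore carries information on both the interaction and the geometry.

The usual tool for this problem is the four-fermion model of Nambu and Jona-Lasinio \cite{NJL} and of Gross and Neveu \cite{GN}. As an effective theory it is accompanied by operators of higher dimension. Eight-fermion terms, for example, change the chiral transition in cut-off models of QCD \cite{Osipov}. One would like to know when a prediction of the four-fermion model survives such terms.

In $M^{D-1}\otimes S^1$ the critical length of the four-fermion model is known for the periodic and the anti-periodic boundary conditions \cite{IMO} and for a general $U(1)$ phase \cite{IMS}. Inagaki added an eight-fermion interaction and concluded that the phase boundary stays where it is \cite{Inagaki}. His argument applies to a continuous transition, and the order of the transition was read off numerically. Hayashi and Inagaki confirmed with other auxiliary fields that a second order critical point cannot move \cite{HI}. On the other hand, a first order transition was found numerically at a sample value of the eight-fermion coupling, for a negative four-fermion coupling and anti-periodic fermions \cite{IH,HIS}. To our knowledge no criterion has been given which separates the two behaviors.

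All these works assume a constant condensate. For the two-dimensional four-fermion model Karbstein and Thies supported this assumption by a trial function and a perturbative argument \cite{KT}. Stability analyses at real chemical potential exist in higher dimensions \cite{BKWW,KP}, and reflection positivity has recently been applied to lattice Gross--Neveu models \cite{FG}. In $M^{D-1}\otimes S^1$ with a general phase the question was left open in Ref.~\cite{IMS}.

In the present paper we determine the global minimum of the large $N$ action without assuming the order of the transition or the homogeneity of the condensate. We find a finite critical coupling above which the conclusion of Ref.~\cite{Inagaki} fails. For periodic fermions in $3<D<4$ it fails for the very effective potential used there. In Sec.~2 we define the model in Minkowski space-time, and in Sec.~3 we compactify one direction. In Sec.~4 we exclude modulated condensates. In Sec.~5 we derive the critical coupling and the phase boundary. In Sec.~6 we evaluate the critical coupling in closed form when it marks a tricritical point. Sec.~7 summarizes the results and their limits.

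\section{Eight-fermion interaction model in Minkowski space-time, $M^D$}

We consider $N$ flavors of fermions with the Lagrangian
\begin{equation}
{\cal L}=\bar\psi i\gamma^\mu\partial_\mu\psi+NU\!\left(\frac{\bar\psi\psi}{N}\right),\qquad
U(\rho)=G_1\rho^2+G_2\rho^4,\qquad G_1\neq0 .
\end{equation}
The coupling called $G_2$ in Ref.~\cite{Inagaki} is $G_2/N^2$ in this normalization. Throughout we work at the leading order of the $1/N$ expansion, in dimensional regularization with $2<D<4$.

Following Refs.~\cite{RA,HI}, we introduce two auxiliary fields,
\begin{equation}
{\cal L}_{aux}=\bar\psi(i\gamma^\mu\partial_\mu-\sigma)\psi-N[\sigma\rho-U(\rho)] .
\end{equation}
The field $\sigma$ is the fermion mass. The equation of motion for $\rho$ is algebraic,
\begin{equation}
\sigma=2G_1\rho+4G_2\rho^3 ,
\label{eom}
\end{equation}
and we take the solution which vanishes at $\sigma=0$. It leaves the tree potential $P(\sigma)=\sigma\rho-U(\rho)$. With $z=\sigma^2$ we have
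\begin{equation}
P=G_1\rho^2+3G_2\rho^4,\qquad
\frac{dP}{d\sigma}=\rho,\qquad
\frac{dP}{dz}=\frac{1}{4G_1+8G_2\rho^2}.
\label{P}
\end{equation}

For $G_1G_2\ge0$ the solution exists for all $\sigma$. For $G_1G_2<0$ it ends at $|\sigma|=\sigma_f$, where
\begin{equation}
\sigma_f^2=-\frac{8G_1^3}{27G_2},\qquad P(\sigma_f)=\frac{9\sigma_f^2}{32G_1}.
\label{fold}
\end{equation}
In that case we restrict the field to $|\sigma|\le\sigma_f$. The end point is the additional stationary point found in Refs.~\cite{IH,HIS}.

The potential $P$ has the sign of $G_1$. Since $\rho^2$ increases with $z$, Eq.~(\ref{P}) shows that $P$ is convex in $z$ for $G_2\le0$. For $G_1>0$ and $G_2\ge0$ it is convex in $\sigma$, because
\begin{equation}
P(\sigma)=\max_\rho\,[\sigma\rho-U(\rho)] .
\label{legendre}
\end{equation}

The tree potential of Ref.~\cite{Inagaki}, where $G_2>0$, reads
\begin{equation}
\frac{\sigma^2}{4G_1(1+\tau/|G_1|)}+\frac{\tau^2}{4G_2},\qquad \tau=N|\sigma_2| .
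\end{equation}
For $G_1>0$ it is convex in $\tau$, and its minimum, at $\tau=2G_2\rho^2$, is exactly $P(\sigma)$. For $G_1<0$ the minimum is at $\tau=0$, so that this potential reduces to our case $G_2=0$. Our analysis thus contains both cases.

In $M^D$ the fermion loop adds the positive term $-\tr1\,\Gamma(1-D/2)|\sigma|^D/[D(4\pi)^{D/2}]$ to $P$. The minimum is at $\sigma\ne0$ precisely for $G_1<0$.

\section{Eight-fermion interaction model in $M^{D-1}\otimes S^1$}

We compactify the coordinate $y$ and impose $\psi(y+L)=e^{i\pi\delta}\psi(y)$ with $0\le\delta\le1$. The momenta along the circle are $\omega_n=(2n+\delta)\pi/L$. The periodic and the anti-periodic boundary conditions correspond to $\delta=0$ and $\delta=1$. For a constant $\sigma$ the effective potential per flavor is \cite{IMO,IMS}
\begin{equation}
V(\sigma)=P(\sigma)+W_L(\sigma),\qquad
W_L(\sigma)=-\frac12\int_0^{\sigma^2}\chi_L(z)\,dz ,
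\end{equation}
where $\chi_L$ is the dimensionally regularized tadpole. We need two standard representations of it,
\begin{align}
\chi_L(z)&=\tr1\int_0^\infty\frac{dt}{(4\pi t)^{(D-1)/2}}
\left[\frac{e^{-tz}}{L}\sum_ne^{-t\omega_n^2}-\frac1{\sqrt{4\pi t}}\right]
\label{chi:t}\\
&=\frac{\tr1\,\Gamma(1-D/2)}{(4\pi)^{D/2}}z^{D/2-1}
+\tr1\int\frac{d^{D-1}k}{(2\pi)^{D-1}}\frac1{2E}
\left[\frac{\sinh LE}{\cosh LE-\cos\pi\delta}-1\right],
\label{chi:k}
\end{align}
with $E=\sqrt{k^2+z}$. It scales as $\chi_L(z)=L^{2-D}\chi_1(L^2z)$. Setting $\alpha=(3-D)/2$, we obtain from Eq.~(\ref{chi:t})
\begin{equation}
-\chi_L'(z)=\frac{\tr1\,\Gamma(1+\alpha)}{(4\pi)^{(D-1)/2}L}\sum_n(\omega_n^2+z)^{-1-\alpha}.
\label{chi:prime}
\end{equation}
Hence $\chi_L$ is strictly decreasing and strictly convex. It tends to $-\infty$ for large $z$.

At the origin we have
\begin{equation}
\chi_L(0)=\frac{\tr1\,\Gamma(\alpha)Z(3-D)}{(4\pi)^{(D-1)/2}L}\left(\frac{2\pi}{L}\right)^{D-3},
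\quad
Z(w)=\zeta\!\left(w,\tfrac\delta2\right)+\zeta\!\left(w,1-\tfrac\delta2\right).
\label{chi:0}
\end{equation}
Expressions at $D=3$ are understood as limits. For $\delta=0$ one has $Z(3-D)=2\zeta(3-D)$ if $D>3$, and $\chi_L(0)=+\infty$ if $D\le3$. By Eq.~(\ref{chi:k}), $\chi_L(0)$ decreases strictly with $\delta$. It is positive at $\delta=0$ and negative at $\delta=1/2$. We denote its unique zero by $\delta_0$.

The slope $dV/dz$ at the origin is $1/(4G_1)-\chi_L(0)/2$. If $G_1<0$ and $\delta\le\delta_0$, or if $\chi_L(0)=+\infty$, it is negative and the symmetry is broken for every $L$ and $G_2$. If $G_1>0$ and $\delta\ge\delta_0$, both $P$ and $W_L$ are positive for $\sigma\ne0$, and the minimum is always symmetric. A phase boundary can therefore exist only if
\begin{equation}
0<G_1\chi_1(0)<\infty .
\label{cond:boundary}
\end{equation}
The origin then changes its local stability at the known length \cite{Inagaki,IMS}
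\begin{equation}
L_{cr}=[2G_1\chi_1(0)]^{1/(D-2)} ,
\label{Lcr}
\end{equation}
which does not involve $G_2$. Our task is to find out whether the ground state also changes there.

\section{Modulated condensates in $M^{D-1}\otimes S^1$}

We now allow a smooth field $\sigma(x,y)$. It is periodic on the circle and periodic, with an arbitrary period, in a non-compact coordinate $x$. The other $D-2$ directions are treated by dimensional continuation, which gives a positive measure $d^{D-2}k$. At $D=3$ these are all the smooth static periodic configurations on the cylinder. Averages are denoted by $\langle\cdots\rangle$.

The Euclidean Dirac operator reduces to $\tr1/2$ blocks of the form $\partial_x+H(x)$, with
\begin{equation}
H(x)=-i\tau_1\partial_y+k\tau_2+\sigma(x,y)\tau_3 .
\end{equation}
Here $\tau_i$ are the Pauli matrices. Blocks with opposite $k$ have complex conjugate determinants, so only the modulus enters. We use the standard formula for a traceless matrix function $A$ on an interval with boundary phase $e^{i\theta}$ \cite{Forman},
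\begin{equation}
|\det(\partial+A)|=C\,|\det(e^{i\theta}-{\cal T})|,\qquad {\cal T}={\rm P}\exp\Big(-\int A\Big).
\label{det}
\end{equation}
The constant $C$ is independent of $A$, and a ratio of two such determinants is the limit of the ratios of their Fourier truncations.

We first keep the modes $|n|\le\nu$ on the circle, so that $H(x)$ is a finite, Hermitian and traceless matrix. With an anti-periodic box of length $R$ in the $x$ direction, one block contributes
\begin{equation}
e_\nu[\sigma]=-\limsup_{R\to\infty}\frac{1}{RL}\ln|\det(1+{\cal T})|
\end{equation}
to the action density. If $\sigma$ is independent of $x$, this equals $-\Tr|H|/(2L)$.

For $D<4$ the only field-dependent divergence is the tadpole. We subtract it at a reference mass $m>0$ and add back its regularized value. With $E_n=\sqrt{k^2+\omega_n^2+m^2}$ we define
\begin{align}
\Delta_\nu[\sigma]&=e_\nu[\sigma]-e_\nu[m]+\frac{\langle\sigma^2\rangle-m^2}{L}\sum_{|n|\le\nu}\frac1{2E_n},\\
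{\cal W}[\sigma]&=W_L(m)-\frac{\chi_L(m^2)}2\big(\langle\sigma^2\rangle-m^2\big)
+\frac{\tr1}{2}\int\frac{d^{D-2}k}{(2\pi)^{D-2}}\liminf_{\nu\to\infty}\Delta_\nu[\sigma].
\label{W:def}
\end{align}
Only lower bounds are needed below, so the existence of the limits plays no role. For a constant $\sigma$ the last term is the convergent Taylor remainder of $W_L$ in $z$, and ${\cal W}=W_L$. A change of $m$ adds to ${\cal W}$ an affine function of $\langle\sigma^2\rangle$ which vanishes for all constant fields. Thus ${\cal W}$ is independent of $m$. The action density is
\begin{equation}
{\cal S}[\sigma]=\langle P(\sigma)\rangle+{\cal W}[\sigma].
\end{equation}

We start with the dependence on $x$. The argument is a continuum form of the chessboard estimate \cite{FILS}. The determinant $\det(1+{\cal T})$ is the sum of the traces of the exterior powers of ${\cal T}$. Each power is an ordered exponential of a Hermitian generator whose eigenvalues are sums of eigenvalues of $-H(x)$. Such a sum is at most $\Tr|H(x)|/2$, so that
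\begin{equation}
|\det(1+{\cal T})|\le2^{4\nu+2}\exp\left(\frac12\int_0^R\Tr|H(x)|\,dx\right).
\end{equation}
The prefactor drops out for $R\to\infty$. Writing $\sigma^x(y)=\sigma(x,y)$ for the profile at fixed $x$, we get $\Delta_\nu[\sigma]\ge\langle\Delta_\nu[\sigma^x]\rangle_x$. We show next that $\Delta_\nu[\sigma^x]\ge0$. Fatou's lemma then gives
\begin{equation}
{\cal S}[\sigma]\ge\langle{\cal S}[\sigma^x]\rangle_x .
\label{slice}
\end{equation}

Consider then a profile $\sigma(y)=\sum_j\sigma_je^{2\pi ijy/L}$. Let $\Omega$ be the diagonal matrix with entries $\Omega_n=\sqrt{p^2+E_n^2}$, and let $Q=\Omega^{-1/2}(ip+H)\Omega^{-1/2}$. From $\int dp\,\ln[(p^2+a^2)/(p^2+b^2)]=2\pi(|a|-|b|)$ we find
\begin{equation}
\Delta_\nu=\frac1L\int\frac{dp}{2\pi}\,d_\nu(p),\qquad
d_\nu(p)=-\ln|\det Q|+\big(\langle\sigma^2\rangle-m^2\big)\sum_{|n|\le\nu}\Omega_n^{-2}.
\end{equation}
We apply $\ln\lambda\le\lambda-1$ to the eigenvalues of $Q^\dagger Q$ and obtain
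\begin{equation}
\ln|\det Q|\le\frac12\Tr(Q^\dagger Q-1)
=\sum_n\frac{\sigma_0^2-m^2}{\Omega_n^2}+\sum_{n\ne n'}\frac{|\sigma_{n-n'}|^2}{\Omega_n\Omega_{n'}} .
\end{equation}
Since $\sum_{n'\ne n}|\sigma_{n-n'}|^2\le\langle\sigma^2\rangle-\sigma_0^2$, completing the square yields
\begin{equation}
d_\nu(p)\ge\frac12\sum_{|n|,|n'|\le\nu}|\sigma_{n-n'}|^2\big(\Omega_n^{-1}-\Omega_{n'}^{-1}\big)^2\ge0 .
\label{d:pos}
\end{equation}
We insert this into Eq.~(\ref{W:def}) and use monotone convergence. For every $m>0$,
\begin{equation}
{\cal W}[\sigma]\ge W_L(m)-\frac{\chi_L(m^2)}2\big(\langle\sigma^2\rangle-m^2\big)
+\frac12\sum_{j\ne0}J_j|\sigma_j|^2 ,
\label{master}
\end{equation}
where
\begin{equation}
J_j=\frac{\tr1}{2L}\sum_n\int\frac{dp\,d^{D-2}k}{(2\pi)^{D-1}}\big(\Omega_n^{-1}-\Omega_{n+j}^{-1}\big)^2>0 .
\end{equation}

The essential point is that $J_j$ exceeds the tadpole for every boundary condition, even where $\chi_L$ is large and positive. To see this we use
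\begin{equation}
\frac1{\Omega_n\Omega_{n'}}=\frac2\pi\int_0^{\pi/2}d\varphi\int_0^\infty dt\,
e^{-t(\Omega_n^2\cos^2\varphi+\Omega_{n'}^2\sin^2\varphi)} .
\end{equation}
The resulting integrand for $J_j$ is non-negative after the $\varphi$ integration, so the sum and the integrals may be exchanged. Subtracting Eq.~(\ref{chi:t}), we get
\begin{equation}
J_j-\chi_L(m^2)=\tr1\int_0^\infty\frac{dt}{(4\pi t)^{(D-1)/2}}
\left[\frac1{\sqrt{4\pi t}}-e^{-tm^2}K_j(t)\right].
\label{J:chi}
\end{equation}
With $h=2\pi/L$ the kernel is
\begin{equation}
K_j(t)=\frac2{\pi L}\int_0^{\pi/2}d\varphi\;e^{-t(jh)^2\sin^2(2\varphi)/4}\sum_ne^{-t(\omega_n+jh\sin^2\varphi)^2}.
\end{equation}

By Poisson summation the shifted Gaussian sum is at most $\sum_ne^{-th^2n^2}$. In the remaining integral $\sin2\varphi$ may be replaced by $\sin\varphi$ without changing its value. We then use $|j|\ge1$ and $\sin\varphi\ge2\varphi/\pi$, and set $\lambda=\varphi/\pi$. This gives
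\begin{align}
K_j(t)&\le\frac1L\sum_n\int_{-1/2}^{1/2}d\lambda\,e^{-th^2(n^2+\lambda^2)}\nonumber\\
&<\frac1L\sum_n\int_{-1/2}^{1/2}d\lambda\,e^{-th^2(n^2+\lambda^2)}\cosh(2th^2n\lambda)\nonumber\\
&=\frac1L\int_{-\infty}^\infty d\lambda\,e^{-th^2\lambda^2}=\frac1{\sqrt{4\pi t}} .
\end{align}
The bound in the first line does not depend on $j$, $m$ or $\delta$. Inserting it into Eq.~(\ref{J:chi}), we conclude that
\begin{equation}
J_j-\chi_L(m^2)\ge c_DL^{2-D}\qquad(j\ne0),
\label{stiff}
\end{equation}
with a constant $c_D>0$.

Three cases can now be settled.

(i) Let $G_2\le0$. For a non-zero profile we choose $m^2=\langle\sigma^2\rangle$ in Eq.~(\ref{master}). Since $P$ is convex in $z$, Jensen's inequality gives $\langle P(\sigma)\rangle\ge P(m)$, and
\begin{equation}
{\cal S}[\sigma]\ge V(m)+\frac12\sum_{j\ne0}J_j|\sigma_j|^2 .
\end{equation}

(ii) Let $G_1>0$ and $G_2>0$. We insert Eq.~(\ref{stiff}) into Eq.~(\ref{master}) and let $m\to|\sigma_0|$. The limit is harmless also at $\sigma_0=0$, because $m^2\chi_L(m^2)\to0$. Since $P$ is convex in $\sigma$,
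\begin{equation}
{\cal S}[\sigma]\ge V(\sigma_0)+\frac{c_D}{2}L^{2-D}\big\langle(\sigma-\sigma_0)^2\big\rangle .
\end{equation}

(iii) Let $\delta\ge1/2$, with no condition on $P$. Here the chessboard argument also works along the circle. We have $i\tau_1(ip+H)=\partial_y+A$ with $A=-p\tau_1+\sigma\tau_2-k\tau_3$. This matrix is Hermitian, with eigenvalues $\pm{\cal E}(y)$, ${\cal E}=\sqrt{p^2+k^2+\sigma^2}$. Therefore $\det{\cal T}=1$ and $\|{\cal T}\|\le e^{L\langle{\cal E}\rangle}$, which imply $|\tr{\cal T}|\le2\cosh L\langle{\cal E}\rangle$. For $\cos\pi\delta\le0$ the function $\ln(2\cosh w-2\cos\pi\delta)$ is convex in $w$. Hence
\begin{equation}
\ln|\det(e^{i\pi\delta}-{\cal T})|=\ln|\tr{\cal T}-2\cos\pi\delta|
\le\big\langle\ln(2\cosh L{\cal E}-2\cos\pi\delta)\big\rangle ,
\end{equation}
with equality for a constant field. By Eq.~(\ref{det}), $\lim_\nu d_\nu(p)$ is at least the average over $y$ of its values for the constant fields $\sigma(y)$. Eq.~(\ref{d:pos}) allows us to apply Fatou's lemma, and we get ${\cal S}[\sigma]\ge\langle V(\sigma)\rangle$.

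We combine each case with Eq.~(\ref{slice}) and find ${\cal S}[\sigma]\ge\min V$. Equality requires that $\sigma(x,y)$ be a minimum of $V$ at every point. These minima form a countable set, since $V$ is analytic away from the origin and the end points. A continuous field with values in such a set is constant. We have thus proved the following. \emph{If}
\begin{equation}
G_2\le0,\qquad\mbox{\emph{or}}\qquad G_1>0,\qquad\mbox{\emph{or}}\qquad\delta\ge\tfrac12 ,
\label{cond:hom}
\end{equation}
\emph{every non-constant $\sigma(x,y)$ has an action density strictly larger than $\min V$.}

\section{Phase boundary in $M^{D-1}\otimes S^1$}

We assume the conditions (\ref{cond:boundary}) and (\ref{cond:hom}). It then suffices to minimize $V$. We denote by $L_c$ the length at which the ground state changes its symmetry.

For $G_2\le0$ the slope $dV/dz=dP/dz-\chi_L/2$ increases strictly with $z$. The symmetry is broken precisely when this slope is negative at the origin. Thus $L_c=L_{cr}$ and the transition is continuous.

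Next we take $G_1>0$ and $G_2>0$. In terms of
\begin{equation}
s=L\sigma,\qquad a=G_1L^{2-D},\qquad b=G_2L^{4-3D},
\end{equation}
Eq.~(\ref{legendre}) gives
\begin{equation}
L^DV=\max_r\,(sr-ar^2-br^4)-F(s),\qquad F(s)=\frac12\int_0^{s^2}\chi_1(u)\,du .
\label{V:scaled}
\end{equation}
The function $F$ is positive on an interval $0<s<s_0$ and non-positive beyond it. It satisfies $F<s^2/(4a_{cr})$, where $a_{cr}=1/(2\chi_1(0))$. For $a>a_{cr}$, that is $L<L_{cr}$, the origin is unstable. So let $0\le a\le a_{cr}$.

The potential can be negative only for $0<s<s_0$. There $V\ge0$ holds if and only if $b\le\beta(a,s)$, where
\begin{equation}
\beta(a,s)=\max_{r>0}\frac{sr-ar^2-F}{r^4}=\frac{2F-sr_s}{2r_s^4},\qquad
r_s=\frac{8F}{3s+\sqrt{9s^2-32aF}} .
\label{beta}
\end{equation}
Here $r_s$ is the smaller root of $2ar^2-3sr+4F=0$. It follows that the symmetric state is a global minimum if and only if
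\begin{equation}
L\ge L_{cr}\quad\mbox{and}\quad
G_2\le{\cal G}(L)\equiv L^{3D-4}B(G_1L^{2-D}),
\label{criterion}
\end{equation}
with
\begin{equation}
B(a)=\inf_{0<s<s_0}\beta(a,s).
\end{equation}

We need three properties of $B$. First, it is non-increasing in $a$ and finite,
\begin{equation}
B(a)\le B(0)=\frac{27}{256}\min_{0<s<s_0}\frac{s^4}{F(s)^3}.
\label{B0}
\end{equation}
Second, it is positive. The function $Y(u)=\chi_1(0)-\chi_1(u)$ is concave and vanishes at $u=0$. Choosing $r=s/(2a_{cr})$ in Eq.~(\ref{beta}), we get
\begin{equation}
\beta(a_{cr},s)\ge\frac{8a_{cr}^4}{s^4}\int_0^{s^2}Y(u)\,du\ge4a_{cr}^4\frac{Y(s_0^2)}{s_0^2}>0 .
\end{equation}
Third, it is continuous. The choice $r=2F/s$ shows that $\beta\to\infty$ for $s\to s_0$. For $0<a<a_{cr}$ the choice $r=s/(2a)$ shows that $\beta\to\infty$ also for $s\to0$. Since $\beta$ decreases with $a$, both divergences are uniform on $0\le a\le a_1$ for any $a_1<a_{cr}$. The infimum is then taken over a fixed compact interval of $s$, and $B$ is continuous on $[0,a_{cr})$. At $a_{cr}$ continuity follows from $B(a_{cr})\le B(a)\le\beta(a,s)\to\beta(a_{cr},s)$, which holds for each $s$.

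Consequently ${\cal G}(L)$ is continuous and increases strictly to infinity. It starts from
\begin{equation}
G_2^*=L_{cr}^{3D-4}\,B(a_{cr}),\qquad0<G_2^*<\infty .
\label{Gstar:pos}
\end{equation}
For $G_2\le G_2^*$, Eq.~(\ref{criterion}) gives $L_c=L_{cr}$. If the inequality is strict, the origin is the only minimum at $L_{cr}$, and the order parameter goes to zero continuously.

For $G_2>G_2^*$ the boundary is the unique solution of
\begin{equation}
{\cal G}(L_c)=G_2 ,
\label{Lc:pos}
\end{equation}
and $L_c>L_{cr}$. A negative value of $V$ requires $\beta<b$. Near $L_c$ this keeps $s$ away from zero, by the uniform divergence just shown. The order parameter therefore jumps. The symmetry is broken for $L<L_c$, and the broken phase grows without limit,
\begin{equation}
L_c\sim\left[\frac{G_2}{B(0)}\right]^{1/(3D-4)}\qquad(G_2\to\infty).
\label{asympt}
\end{equation}
This case includes periodic fermions in $3<D<4$, for which Refs.~\cite{Inagaki,HI} report a boundary independent of $G_2$.

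Finally we take $G_1<0<G_2$ and $\delta\ge1/2$. We set $\xi=-2G_2\rho^2/G_1$, so that $0\le\xi\le1/3$ and
\begin{equation}
z=\frac{2|G_1|^3}{G_2}\,\xi(1-\xi)^2,\qquad\frac{dP}{dz}=\frac1{4G_1(1-\xi)} .
\end{equation}
The first relation is increasing and concave, hence $\xi(z)$ is increasing and convex. Thus $dP/dz$ is concave, and $dV/dz$ is strictly concave. For $L>L_{cr}$ the origin is unstable. For $L\le L_{cr}$ the slope at the origin is non-negative, so $V$ has no interior minimum. The symmetry is then broken if and only if $V(\sigma_f)<0$. By Eq.~(\ref{fold}) this means
\begin{equation}
\frac{W_L(\sigma_f)}{\sigma_f^2}<\frac9{32|G_1|}.
\label{fold:cond}
\end{equation}

The ratio $W_L(\sigma)/\sigma^2$ increases strictly with $\sigma$, from $-\chi_L(0)/2$ to infinity. At $L_{cr}$ it starts from $8/(32|G_1|)$. By Eq.~(\ref{chi:k}) it decreases strictly with $L$ when $\cos\pi\delta\le0$, and it diverges for $L\to0$. There is therefore a unique $\sigma_*>0$ with $W_{L_{cr}}(\sigma_*)=9\sigma_*^2/(32|G_1|)$, and the critical coupling is
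\begin{equation}
G_2^*=\frac{8|G_1|^3}{27\sigma_*^2}.
\label{Gstar:neg}
\end{equation}
For $G_2\le G_2^*$ we have $L_c=L_{cr}$. If the inequality is strict, the origin is again the only minimum at $L_{cr}$. For $G_2>G_2^*$ the mass jumps from zero to $\sigma_f$ at the unique solution of
\begin{equation}
W_{L_c}(\sigma_f)=\frac{G_1^2}{12G_2}.
\label{Lc:neg}
\end{equation}
This length decreases strictly with $G_2$, from $L_{cr}$ towards $(8/9)^{1/(D-2)}L_{cr}$. At $\delta=1$ it gives the first order boundary seen numerically in Refs.~\cite{IH,HIS}, with $T_c=1/L_c$.

Collecting the three cases, we arrive at the main result. \emph{Under the conditions (\ref{cond:boundary}) and (\ref{cond:hom}) there is exactly one length $L_c$ at which the symmetry of the ground state changes. It equals $L_{cr}$ if and only if $G_2\le G_2^*$, where $G_2^*$ is the finite positive number (\ref{Gstar:pos}) for $G_1>0$ and (\ref{Gstar:neg}) for $G_1<0$. The transition is continuous for $G_2<G_2^*$. For $G_2>G_2^*$ it is of the first order, and it takes place at the length given by Eq.~(\ref{Lc:pos}) or (\ref{Lc:neg}).}

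\section{Tricritical point and critical end point}

For $G_1>0$ and $0<\delta<\delta_0$ the $\sigma^4$ term of $V$ at $L_{cr}$ has the coefficient $|\chi_{L_{cr}}'(0)|/4-G_2/(16G_1^4)$. By Eqs.~(\ref{chi:prime}) and (\ref{chi:0}) it vanishes at
\begin{equation}
G_2^t=(3-D)\,\frac{Z(5-D)}{Z(3-D)}\,G_1^3\left(\frac{L_{cr}}{2\pi}\right)^2 .
\label{Gt}
\end{equation}
Clearly $G_2^*\le G_2^t$. Equality is a global statement about $V$, and we now determine when it holds.

We set $a=a_{cr}$ and $u=s^2$. The derivative of Eq.~(\ref{V:scaled}) is $r-s\chi_1(u)$, where $r$ solves $s=2ar+4br^3$. It is positive wherever $\chi_1(u)\le0$. Elsewhere it has the sign of ${\cal R}(u)-b$, with
\begin{equation}
{\cal R}(u)=\frac{Y(u)}{4\chi_1(0)\,u\,\chi_1(u)^3},\qquad{\cal R}(0)=G_2^tL_{cr}^{4-3D}.
\end{equation}
Thus $G_2^*=G_2^t$ if ${\cal R}(u)>{\cal R}(0)$ wherever $u>0$ and $\chi_1(u)>0$. If instead ${\cal R}'(0)<0$, the potential is negative near the origin at $G_2=G_2^t$, and $G_2^*<G_2^t$.

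Eq.~(\ref{chi:prime}) at $L=1$ can be written as
\begin{equation}
Y'(u)=Y'(0)\sum_n\mu_n\left(1+\frac u{\omega_n^2}\right)^{-1-\alpha},
\label{Yprime}
\end{equation}
with probabilities $\mu_n\propto|\omega_n|^{-2-2\alpha}$. We define $\eta=\sum_n\mu_n\omega_n^{-2}$ and
\begin{equation}
v=\frac{\eta Y(u)}{Y'(0)},\qquad
\kappa=\frac{\eta\chi_1(0)}{Y'(0)}=\frac2{3-D}\,\frac{Z(3-D)Z(7-D)}{Z(5-D)^2}.
\label{kappa}
\end{equation}
The region $\chi_1>0$ is $v<\kappa$, and there
\begin{equation}
\frac{{\cal R}(u)}{{\cal R}(0)}=\frac v{\eta u}\left(1-\frac v\kappa\right)^{-3}
=1+\left(\frac3\kappa-\frac{1+\alpha}2\right)\eta u+O(u^2).
\label{R:ratio}
\end{equation}
Hence $\kappa>6/(1+\alpha)=12/(5-D)$ implies $G_2^*<G_2^t$.

For the converse we first note that $\alpha\kappa<1$. This is trivial for $\alpha\le0$. For $\alpha>0$ put $w=2\alpha\in(0,1)$. Then
\[
Z(w)=(\delta/2)^{-w}+\zeta(w,1+\delta/2)+\zeta(w,1-\delta/2)<(\delta/2)^{-w},
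\]
because the Hurwitz function decreases in its second argument and $\zeta(w,1/2)<0$. The claim follows from $Z(w+4)\le(\delta/2)^{-2}Z(w+2)$ and $Z(w+2)>(\delta/2)^{-w-2}$.

Jensen's inequality applied to Eq.~(\ref{Yprime}) gives $Y'(u)>Y'(0)(1+\eta u)^{-1-\alpha}$ for $u>0$. Integrating and solving for $u$, we obtain
\begin{equation}
\frac{\eta u}{v}<f(v)\equiv\frac{(1-\alpha v)^{-1/\alpha}-1}{v}
=\int_0^1(1-\alpha v\lambda)^{-1-1/\alpha}d\lambda .
\end{equation}
By Eq.~(\ref{R:ratio}) it suffices to show that $f(v)\le(1-v/\kappa)^{-3}$. The Taylor series of the right-hand side starts with 1, and the ratio of its $n$th coefficient to the preceding one is $(n+2)/(n\kappa)$.

For $3\le D<4$ we have $\alpha\le0$, and
\[
f(v)\le\int_0^1e^{(1+\alpha)v\lambda}d\lambda .
\]
For this bound the ratio of successive coefficients is $(1+\alpha)/(n+1)$. Since $(n+1)(n+2)\ge6n$ for every integer $n\ge1$, the required inequality holds term by term if $\kappa\le6/(1+\alpha)$. We therefore have the sharp criterion
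\begin{equation}
G_2^*=G_2^t\quad\Longleftrightarrow\quad\kappa\le\frac{12}{5-D}\qquad(3\le D<4).
\label{sharp}
\end{equation}

For $2<D<3$ the ratio of successive coefficients of $f$ itself is $(1+n\alpha)/(n+1)$. Thus $G_2^*=G_2^t$ whenever
\begin{equation}
\kappa\le\kappa_D\equiv\inf_{n\ge1}\frac{(n+1)(n+2)}{n(1+n\alpha)}.
\label{suff}
\end{equation}
For $\alpha\ge1/3$ we have $\alpha(3n+2)\ge n$, so that $\kappa_D\ge1/\alpha>\kappa$. In $2<D\le7/3$ the closed form (\ref{Gt}) is therefore exact for every $0<\delta<\delta_0$.

When ${\cal R}(u)>{\cal R}(0)$, the origin is still the only minimum at $G_2=G_2^*$, and the second order line ends at a tricritical point. When $G_2^*<G_2^t$, the potential is positive near the origin for some couplings above $G_2^*$. The infimum in Eq.~(\ref{Gstar:pos}) is then attained at a non-zero $s$. At $(G_2^*,L_{cr})$ a massive minimum is degenerate with the origin, and the line ends at a critical end point. Periodic fermions in $3<D<4$ always belong to this class. Their zero mode gives $Y\propto u^{(D-3)/2}$ for small $u$, so ${\cal R}(0)=\infty$, while $G_2^*$ is finite. No expansion around $\sigma=0$ can detect the change of the boundary in this case.

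In three dimensions the formulas become elementary. With $\Lambda=-2\ln[2\sin(\pi\delta/2)]$ we find $\delta_0=1/3$ and
\begin{equation}
L_{cr}=\frac{\tr1\,G_1\Lambda}{2\pi},\quad
G_2^t=\frac{(\tr1)^2G_1^5\Lambda}{8\pi^2\sin^2(\pi\delta/2)},\quad
\kappa=\Lambda\left(1-\frac23\sin^2\frac{\pi\delta}2\right).
\end{equation}
Here $\kappa$ decreases with $\delta$ and equals 6 at $\delta_1\simeq0.016$. The second order line ends at the tricritical point $G_2^t$ for $\delta_1\le\delta<1/3$, and at a critical end point for $0<\delta<\delta_1$.

\section{Conclusion}

We have determined the ground state of the four- and eight-fermion interaction model in $M^{D-1}\otimes S^1$ at large $N$. Two bounds on the fermion determinant, Eqs.~(\ref{master}) and (\ref{stiff}), together with chessboard estimates, exclude modulations of arbitrary amplitude. For $G_2=0$ this answers the question of Ref.~\cite{IMS} for a scalar condensate depending on two coordinates, for every boundary phase.

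The phase boundary is independent of the eight-fermion coupling exactly up to a finite value $G_2^*$. This proves the conclusion of Ref.~\cite{Inagaki} for $G_2\le G_2^*$ and shows that it cannot be extended. Beyond $G_2^*$ a first order transition enlarges the broken phase. For $G_1>0$ the critical length then grows as $G_2^{1/(3D-4)}$. In $3\le D<4$ the single ratio of zeta functions (\ref{kappa}) decides between a tricritical point and a critical end point.

Two parameter ranges remain open. For $G_1<0<G_2$ we have not treated $\delta_0<\delta<1/2$, and for $\delta\le\delta_0$ we have shown that the symmetry is broken but not that the condensate is constant. For $G_1>0$, $7/3<D<3$ and $\kappa_D<\kappa\le12/(5-D)$, Eq.~(\ref{Gstar:pos}) is exact, but we have not decided whether it reduces to Eq.~(\ref{Gt}).

The results refer to dimensional regularization and to the model without operators of still higher dimension. For $G_1G_2<0$ they also depend on the choice of the branch of Eq.~(\ref{eom}). In particular, the first order line (\ref{Lc:neg}) comes from the end point of that branch, as it does in Refs.~\cite{IH,HIS}. No such choice enters for $G_1>0$ and $G_2>0$, where the massive state solves the full gap equations. It would be of interest to extend the determinant bounds to tori and to calculate the $1/N$ correction to $G_2^*$.

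\end{document}
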